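\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label=(\roman*),leftmargin=2.4em}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ka}{\kappa}
\newcommand{\KA}{\mathfrak{K}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\HSh}{\mathrm{Sh}^{\wedge}}
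\newcommand{\Lex}{\mathrm{Lex}}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\hyp}{\mathrm{hyp}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\hy}{\hat{y}}
\newcommand{\dn}{{\downarrow}}
\DeclareMathOperator*{\colim}{colim}

\title{Exact completions of arbitrary higher sites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $\ka$-ary exact $\infty$-categories form a reflective sub-$(\infty,2)$-category of \emph{all} $\infty$-sites, for every arity class $\ka$. The same holds for exact $(n,1)$-categories, and for separated and hypercomplete exact $\infty$-categories. A site need not have finite limits, satisfy a solution-set condition, or have $\ka$-small covers. The morphisms of sites that we use agree with Shulman's on his $\ka$-ary sites, so his reflection theorem is a special case.

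For a $\ka$-ary $\infty$-site, we identify the hypercomplete completion with the category of ``$\ka$-coherent hypersheaves''. This includes a category of small hypersheaves on a large site.

We also determine what survives if one insists on covering-flat functors. A site then has a reflection exactly when its topology is contained in a least $\ka$-ary one, and the exact categories must be separated. If one insists instead on functors inducing geometric morphisms, the reflection into $\infty$-pretoposes fails to exist for a countable poset.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Each of the following constructions turns a category with a notion of covering into an exact one.
\begin{enumerate}
\item Shulman's $\ka$-ary exact completion of a $\ka$-ary site \cite{Shu12}, which unifies the classical exact and pretopos completions with categories of small sheaves.
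\item Stefanich's exact completion and hypercompletion of a regular $\infty$-category, and their $(n,1)$-categorical analogue \cite{Ste23}.
\item Lurie's $\infty$-pretopos of coherent hypersheaves on a finitary $\infty$-site \cite[Appendix A]{Lur18}.
\item The $n$-topos of sheaves, or the $\infty$-topos of hypersheaves, on a small site. Its universal property is given by a theorem of Raptis and Sch\"appi \cite{RS22}.
\end{enumerate}
Each also has its restrictions. The first concerns ordinary categories, and requires $\ka$-small covers and a solution-set condition for finite limits. The second and third assume the existence of limits, and treat only singleton or finite covers. The fourth requires a small site and a cocomplete target. The extension of (i) to higher categories is suggested as a further direction in \cite[\S1]{Shu12}. In this paper we prove a reflection theorem with none of these restrictions.

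From now on ``category'' means $\infty$-category, ``$n$-category'' means $(n,1)$-category, and $\ka$ is an arity class. Exactness has several higher forms, which we call \emph{levels}. They are defined precisely in \S\ref{sec:exact}.

\begin{defn}
A regular category with disjoint and universal $\ka$-small coproducts is \textbf{$\ka$-ary exact of level $\ell$} under the following conditions.
\begin{itemize}
\item For $\ell=n\ge1$: it is an $n$-category whose $n$-efficient groupoids are effective.
\item For $\ell=\infty$: all of its groupoids are effective.
\item For $\ell=\sep$: it has level $\infty$, and its $\infty$-connective maps are invertible.
\item For $\ell=\hyp$: it has level $\infty$, its Kan semisimplicial objects are hypercovers, and its hypercovers are colimits.
\end{itemize}
\end{defn}

Level $1$ is the notion of \cite{Shu12}. Level $\infty$ gives Stefanich's exact categories when $\ka=\{1\}$, and Lurie's $\infty$-pretoposes when $\ka=\omega$.

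There are two established kinds of functor between sites. A \emph{morphism of sites} is a covering-flat, cover-preserving functor, as in \cite{Shu12}. A \emph{geometric} functor is one that induces a geometric morphism of sheaf $\infty$-toposes. We will need a third kind.

\begin{defn}
A functor between sites is a \textbf{$\ka$-morphism} if it preserves $\ka$-small covers and local equivalences among formal finite limits (see \S\ref{sec:morphisms}).
\end{defn}

Between $\ka$-ary sites that are $n$-categories, these are exactly the morphisms of sites. Between exact categories of any level, they are exactly the regular functors. Our main result is the following.

\begin{thm}\label{thm:A}
For every arity class $\ka$ and every level $\ell$, the $\ka$-ary exact categories of level $\ell$ and the regular functors form a reflective full sub-$(\infty,2)$-category of all sites and $\ka$-morphisms.
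\end{thm}

We write $\Ex_\ka^\ell$ for the reflector. Under the hypotheses of \cite{Shu12}, read $\infty$-categorically, we can keep the original morphisms and describe the reflector explicitly.

\begin{thm}\label{thm:B}
For $\ell\ne\infty$, the functor $\Ex_\ka^\ell$ also reflects $\ka$-ary sites and morphisms of sites onto $\ka$-ary exact categories of level $\ell$. If $\bC$ is $\ka$-ary, then $\Ex^\hyp_\ka(\bC)$ is the category of $\ka$-coherent hypersheaves on $\bC$. If $\bC$ is also an $n$-category, then $\Ex_\ka^n(\bC)$ consists of the $(n-1)$-truncated ones.
\end{thm}

For $\ell=1$ and ordinary sites, this is the main theorem of \cite{Shu12}. One may ask whether Theorem \ref{thm:A} really needs a new kind of functor. It does, and we can say exactly where morphisms of sites stop working.

\begin{thm}\label{thm:C}\leavevmode
\begin{enumerate}
\item Let $\ell\neq\infty$, and let $\bC$ be a site, assumed to be an $n$-category if $\ell=n$. There is a universal morphism of sites from $\bC$ to a $\ka$-ary exact category of level $\ell$ if and only if there is a least $\ka$-ary topology containing that of $\bC$. For every $\ka$, this fails for some poset.
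\item A $\ka$-ary exact category of level $\infty$ has level $\sep$ if and only if every morphism of sites into it, from another such category, is regular.
\item There is an $\omega$-ary site, a countable poset, with no universal geometric functor to an $\infty$-pretopos.
\end{enumerate}
\end{thm}

We prove (iii) only for $\ka=\omega$, and do not know whether it has an analogue for other $\ka$.

Several ingredients come from earlier work. The construction of a completion by closing up the representables in a sheaf topos appears in \cite{Lac99,GL12}, and for higher categories in \cite{Lur18,Ste23}. Presenting it by generators and relations is the method of syntactic categories \cite{MR77}. Covering-flatness is due to Kock and Karazeris \cite{Koc89,Kar04}. Its higher theory is due to Raptis and Sch\"appi, who also observed that it does not imply flatness without hypercompleteness \cite[Remark 3.6]{RS22}. The closest precedent for Theorem \ref{thm:C}(i) is the criterion of Tendas \cite{Ten23} for a small enriched category, with no topology, to have a fully faithful free completion. That criterion uses a different notion of flatness. The proof of Theorem \ref{thm:C}(iii) adapts an example from \cite[Appendix A]{DHI04}.

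\subsection*{Organization}
We collect the results that we quote in \S\ref{sec:prelim}. Sites, their morphisms and exact categories are the subjects of \S\S\ref{sec:sites}--\ref{sec:exact}. In \S\ref{sec:completion} we prove Theorem \ref{thm:A} and the first part of Theorem \ref{thm:B}, and in \S\ref{sec:sheaves} the rest of Theorem \ref{thm:B}. Theorem \ref{thm:C} is proved in \S\ref{sec:sharp}.

\subsection*{Foundational remarks}
Fix uncountable Grothendieck universes $\mathbb U_1\in\mathbb U_2\in\mathbb U_3$. As in \cite{Shu12}, objects of $\mathbb U_1$ are \emph{small}, objects of $\mathbb U_2$ are \emph{moderate}, and $\KA$ is the cardinality of $\mathbb U_1$. Sites and exact categories are essentially moderate, and need not be locally small. Presheaves take values in moderate spaces, and \emph{topos} means $\infty$-topos relative to $\mathbb U_2$.

The hom-categories of our $(\infty,2)$-categories are full subcategories of functor categories. A full sub-$(\infty,2)$-category is \emph{reflective} if every object admits a map $\eta$ to an object of it, such that composition with $\eta$ is an equivalence on hom-categories into each object of the subcategory.

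\section{Preliminary notions}\label{sec:prelim}

\subsection{Arity classes}
By \cite[\S2]{Shu12}, an arity class is $\{1\}$, or $\{0,1\}$, or the set of cardinals below an infinite regular cardinal $\ka\le\KA$. A set is \emph{$\ka$-small} if its cardinality lies in the class. Singletons are $\ka$-small, and a $\ka$-small sum of $\ka$-small sets is $\ka$-small. The empty set is $\ka$-small unless $\ka=\{1\}$.

\subsection{Congruences and hypercovers}
A \emph{finite diagram} is one indexed by a finite simplicial set, and a \emph{lex} functor is one preserving finite limits. In a finitely complete category, a map is an \emph{effective epimorphism} if its target is the colimit of its \v Cech nerve. It is \emph{$\infty$-connective} if it and all its iterated diagonals are effective epimorphisms. Note that $x\to1$ and its iterated diagonals are the maps $x\to x^{\partial\Delta^k}$ for $k\ge0$.

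For a semisimplicial object $U$ and a finite semisimplicial set $A$, let $U(A)$ be the limit of the $U_j$ over the simplices $\Delta^j\to A$. If $U$ is augmented over $x$, the same limit in the slice over $x$ is
\[U(A/x)=U(A)\times_{x^A}x.\]
Augmented semisimplicial objects can be built by degrees: an extension from degrees $<k$ to degree $k$ amounts to an object $U_k$ with a map $U_k\to U(\partial\Delta^k/x)$.

\begin{defn}
An augmented $U$ is a \textbf{hypercover} of $x$ if $U_k\to U(\partial\Delta^k/x)$ is an effective epimorphism for all $k\ge0$. A semisimplicial object $U$ is \textbf{Kan} if $U_k\to U(\Lambda^k_i)$ is an effective epimorphism for all $k\geq1$ and $0\le i\le k$.
\end{defn}

\begin{defn}
An \textbf{$\infty$-congruence} is a groupoid object. An \textbf{$n$-congruence}, or $n$-efficient groupoid, is a groupoid object $U$ such that $U_1\to U_0\times U_0$ is $(n-2)$-truncated. A \textbf{$\hyp$-congruence} is a groupoid object or a Kan semisimplicial object.
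\end{defn}

\subsection{Toposes}
A family of maps $x_i\to x$ in a topos is \emph{covering} if $\coprod x_i\to x$ is an effective epimorphism. We write $\Fun^*(\cX,\cY)$ for the category of lex cocontinuous functors between toposes.

A \emph{site} is a category $\bC$ with a Grothendieck topology. A family of maps in $\bC$ is \emph{covering} if it generates a covering sieve. We write $\cP(\bC)$, $\Sh(\bC)$ and $\HSh(\bC)$ for presheaves, sheaves and hypercomplete sheaves, and $j$, $y$ and $\hy$ for the canonical functors from $\bC$ to these.

Besides the exactness properties of toposes, we use the following results. In them, $\cY$ is a topos.

\begin{enumerate}[label=(T\arabic*),leftmargin=3em]
\item\label{T1} Restriction $\Fun^*(\Sh(\bC),\cY)\to\Fun(\bC,\cY)$ is fully faithful. Its image consists of the functors $f$ that preserve covering families and whose cocontinuous extension $\cP(\bC)\to\cY$ is lex. If $\bC$ is finitely complete, the last condition says that $f$ is lex \cite[6.1.5.2, 6.2.3.20]{Lur09}.

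\item\label{T2} For a moderate set $\Sigma$ of maps in a topos $\cX$, there is a lex localization $\cX\to\cX[\Sigma^{-1}]$ onto a topos. It identifies $\Fun^*(\cX[\Sigma^{-1}],\cY)$ with the full subcategory of $\Fun^*(\cX,\cY)$ on the functors inverting $\Sigma$ \cite[\S6.2.1]{Lur09}, \cite[\S4.3]{ABFJ22}.

\item\label{T3} Hypercompletion $\cX\to\cX^\wedge$ is a lex localization that inverts exactly the $\infty$-connective maps. In particular it reflects covering families. Truncated objects are hypercomplete, and $\Fun^*(\cX^\wedge,\cY)\simeq\Fun^*(\cX,\cY)$ when $\cY$ is hypercomplete \cite[\S6.5.2]{Lur09}.

\item\label{T4} The cocontinuous extension $\cP(\bC)\to\cY$ of $f\colon\bC\to\cY$ is lex if and only if it preserves the terminal object and pullbacks of representables. For hypercomplete $\cY$, it is lex if and only if, for each finite diagram $g$ in $\bC$, the maps $f(c)\to\lim fg$ induced by cones over $g$ form a covering family \cite[Theorems 2.1 and 3.5, Lemma 3.3]{RS22}.

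\item\label{T5} In a topos, a Kan semisimplicial object is a hypercover of its colimit. A hypercover $U$ of $x$ is Kan, and $\colim U\to x$ is $\infty$-connective \cite[\S A.5]{Lur18}, \cite[Theorem 4.1.10]{Ste23}.

\item\label{T6} A family of maps of presheaves $x_i\to x$ becomes covering in $\Sh(\bC)$ if and only if every section $j(c)\to x$ lifts locally. This means that the maps $c'\to c$ over which it lifts to some $x_i$ form a covering sieve \cite[6.2.2.16]{Lur09}. In particular, sections of the hypersheafification of a presheaf come locally from the presheaf.
\end{enumerate}

\section{\texorpdfstring{$\ka$}{kappa}-ary sites}\label{sec:sites}

Theorem \ref{thm:A} applies to every site, but the following sites have the most explicit completions.

\begin{defn}
A site $\bC$ is \textbf{$\ka$-ary} if
\begin{enumerate}
\item every covering sieve contains a $\ka$-small covering family, and
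\item every finite diagram $g$ has a \textbf{local $\ka$-prelimit}. This is a $\ka$-small family of cones over $g$, with vertices $c_i$, such that the maps $y(c_i)\to\lim yg$ are covering in $\Sh(\bC)$.
\end{enumerate}
\end{defn}

For an ordinary category, this is the definition of \cite[\S3]{Shu12}, by \ref{T6}. Indeed, in an ordinary category, finite simplicial sets, finite graphs and finite categories give rise to the same presheaves of cones.

\begin{example}
Condition (ii) is automatic if $\bC$ has finite limits. Every small site is $\KA$-ary. The trivial topology is $\{1\}$-ary exactly when each finite diagram has a weak limit.
\end{example}

\begin{example}\label{eg:ord}
The poset $\KA$ of small ordinals, with the trivial topology, is not $\ka$-ary for any $\ka$. A local $\ka$-prelimit of the empty diagram would be a small cofinal subset.
\end{example}

\section{Morphisms of sites}\label{sec:morphisms}

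We begin with the two established notions.

\begin{defn}
A functor $f\colon\bC\to\bD$ between sites is \textbf{covering-flat} if, for each finite diagram $g$ in $\bC$, the maps $yf(c)\to\lim yfg$ induced by cones over $g$ are covering in $\Sh(\bD)$. It is a \textbf{morphism of sites} if it also preserves covering families. It is \textbf{geometric} if $yf$ extends to an object of $\Fun^*(\Sh(\bC),\Sh(\bD))$.
\end{defn}

\begin{lem}\label{lem:morsite}
A functor $f$ is a morphism of sites if and only if $\hy f$ extends to an object of $\Fun^*(\HSh(\bC),\HSh(\bD))$. In particular, morphisms of sites are closed under composition.
\end{lem}
\begin{proof}
Combine \ref{T1}, \ref{T3} and \ref{T4}. By \ref{T6}, a family in $\bD$ is covering exactly when its image under $y$ is.
\end{proof}

Let $\Lex(\bC)$ be the free finitely complete category on $\bC$ \cite[5.3.6.2]{Lur09}. It is generated by $\bC$ under finite limits. For finitely complete $\bD$, restriction identifies lex functors $\Lex(\bC)\to\bD$ with arbitrary functors $\bC\to\bD$. We write $\bar f$ for the lex extension of $f$. In particular we have $\bar y\colon\Lex(\bC)\to\Sh(\bC)$.

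\begin{defn}
A family of maps in $\Lex(\bC)$ is a \textbf{formal cover} if $\bar y$ sends it to a covering family. A map in $\Lex(\bC)$ is a \textbf{local equivalence} if $\bar y$ inverts it. A functor $f\colon\bC\to\bD$ between sites is a \textbf{$\ka$-morphism} if $\Lex(f)$ preserves $\ka$-small formal covers and local equivalences.
\end{defn}

Clearly $\ka$-morphisms are closed under composition. To illustrate the definition, suppose that finite diagrams $g_i$ extend a finite diagram $g$. The projections $\lim g_i\to\lim g$ in $\Lex(\bC)$ are a formal cover when every cone over $g$ extends locally to a cone over some $g_i$. Covering families in $\bC$ and local $\ka$-prelimits are both formal covers.

\begin{defn}
A site $\bD$ is \textbf{separated} if every map in $\Lex(\bD)$ that $\bar y$ makes $\infty$-connective is a local equivalence.
\end{defn}

Any site that is an $n$-category for finite $n$ is separated, because $\bar y$ then takes $(n-1)$-truncated values.

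\begin{prop}\label{prop:compare}
Let $f\colon\bC\to\bD$ be a functor between sites.
\begin{enumerate}
\item If $f$ is geometric, it is a $\ka$-morphism.
\item If $f$ is a morphism of sites, then $\Lex(f)$ preserves all formal covers. If moreover $\bD$ is separated, then $f$ is a $\ka$-morphism.
\item If $\bC$ is $\ka$-ary and $\Lex(f)$ preserves $\ka$-small formal covers, then $f$ is a morphism of sites.
\end{enumerate}
Thus from a $\ka$-ary site to a separated site, the $\ka$-morphisms are the morphisms of sites.
\end{prop}
\begin{proof}
For (i), let $F$ be the lex cocontinuous extension of $yf$. Both $F\bar y$ and $\bar y\circ\Lex(f)$ are lex extensions of $yf$, so they are equivalent. Since $F$ preserves covering families and equivalences, (i) follows.

For (ii), Lemma \ref{lem:morsite} gives the same equivalence after hypercompletion. By \ref{T3}, $\Lex(f)$ therefore preserves formal covers, and sends local equivalences to maps that $\bar y$ makes $\infty$-connective.

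For (iii), $\Lex(f)$ preserves the formal cover given by a local $\ka$-prelimit, so $f$ is covering-flat. It also preserves $\ka$-small covering families in $\bC$, and every covering family is refined by one of these.
\end{proof}

\section{Regularity and exactness}\label{sec:exact}

A finitely complete category is \textbf{regular} if \v Cech nerves have colimits and these are stable under pullback. In such a category the colimit of the \v Cech nerve of $x\to z$ is the least subobject of $z$ through which the map factors. Effective epimorphisms are the maps that factor through no proper subobject, and they are stable under pullback \cite[\S2.1]{Ste23}. Coproducts are \emph{disjoint} if the coprojections are monic and distinct ones have initial pullback.

\begin{defn}
Let $\bD$ be regular, with disjoint and universal $\ka$-small coproducts. We call $\bD$ \textbf{$\ka$-ary exact of level $\ell$}, or \textbf{$\ell$-exact}, under the following conditions.
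\begin{itemize}
\item $\ell=n$: it is an $n$-category, and every $n$-congruence is a \v Cech nerve.
\item $\ell=\infty$: every groupoid object is a \v Cech nerve.
\item $\ell=\sep$: it is $\infty$-exact, and every $\infty$-connective map is invertible.
\item $\ell=\hyp$: it is $\infty$-exact, every Kan semisimplicial object can be augmented to a hypercover, and every hypercover is a colimit diagram.
\end{itemize}
We call $\bD$ \textbf{exact} if it is $\ell$-exact for some $\ell$.
\end{defn}

A $\ka$-small family $u_i\to u$ in an exact category is \emph{covering} if $\coprod u_i\to u$ is an effective epimorphism. Equivalently, the family factors through no proper subobject of $u$. Such families are stable under pullback and composition, so the sieves containing one form a topology. We always give an exact category this topology, which is $\ka$-ary.

A functor from an exact category $\bE$ to an exact category or topos $\bD$ is \textbf{regular} if it is lex and preserves $\ka$-small covering families. We write $\Reg(\bE,\bD)$ for the category of these.

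We now compare exact categories with subcategories of toposes. For this purpose, call $\ell$ \emph{basic} if $\ell\ne\sep$. An \emph{$\ell$-topos} is any topos if $\ell=\infty$, and a hypercomplete topos otherwise. Correspondingly, $\Sh_\ell$ denotes $\Sh$ if $\ell=\infty$ and $\HSh$ otherwise.

A replete full subcategory of an $\ell$-topos is \textbf{$\ell$-closed} if it is closed under finite limits, $\ka$-small coproducts and colimits of $\ell$-congruences. Lex cocontinuous functors preserve $\ell$-congruences, so the preimage of an $\ell$-closed subcategory under such a functor is $\ell$-closed.

\begin{lem}\label{lem:closure}
Let $\ell$ be basic. Let $\bE$ be the $\ell$-closure of a moderate set of objects in an $\ell$-topos $\cX$, and assume these objects $(n-1)$-truncated if $\ell=n$. Then $\bE$ is essentially moderate and $\ell$-exact. A $\ka$-small family in $\bE$ is covering if and only if it is so in $\cX$.
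\end{lem}
\begin{proof}
All diagrams involved are small, so the closure is reached in $\KA$ steps. Each step adds a moderate set of equivalence classes of objects.

Suppose $\ell=n$. The $(n-1)$-truncated objects are closed under finite limits. They are also closed under the two kinds of colimit, because truncatedness of the diagonal can be checked locally. Indeed, the diagonal of $\coprod x_i$ pulls back over $x_i\times x_{i'}$ to the diagonal of $x_i$, or to a map out of the initial object. The diagonal of the colimit of an $n$-congruence $U$ pulls back over $U_0\times U_0$ to $U_1\to U_0\times U_0$. All these maps are $(n-2)$-truncated. So $\bE$ consists of $(n-1)$-truncated objects.

For any $\ell$, it follows that the \v Cech nerve of a map in $\bE$ is an $\ell$-congruence. Thus $\bE$ is closed under images. So it is regular and has the same effective epimorphisms and $\ka$-small covering families as $\cX$. The axioms for coproducts and groupoids are inherited from $\cX$. For $\ell=\hyp$, the remaining axioms follow from \ref{T5} and the hypercompleteness of $\cX$.
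\end{proof}

The converse is known for $\ka=\{1\}$ and $\ka=\omega$ \cite{Ste23,Lur18}, and Bass \cite{Bas26} proves the relevant descent criteria for regular cardinals. We give a proof that covers all arity classes.

\begin{lem}\label{lem:embed}
Let $\bD$ be $\ell$-exact. Then $y\colon\bD\to\Sh(\bD)$ is fully faithful and lex, and it preserves and reflects $\ka$-small covering families. If $\ell$ is basic, then $y$ lands in $\Sh_\ell(\bD)$. As a functor to $\Sh_\ell(\bD)$, it preserves $\ka$-small coproducts and colimits of $\ell$-congruences, and its essential image is $\ell$-closed.
\end{lem}
\begin{proof}
Let $R\subseteq j(u)$ be the sieve generated by a $\ka$-small covering family $u_i\to u$. It is the colimit of the \v Cech nerve of $\coprod j(u_i)\to j(u)$, whose $k$th term is $\coprod j(u_{i_0}\times_u\dots\times_uu_{i_k})$. By universality of coproducts, the same formula without $j$ gives the \v Cech nerve $N$ of $\coprod u_i\to u$ in $\bD$. Hence
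\[\Map(R,j(d))\simeq\lim\nolimits_k\Map(N_k,d)\simeq\Map(u,d).\]
Any covering sieve $R'$ contains such an $R$. The inclusion $R\to R'$ is the colimit of its pullbacks to representables, and these are again sieves of the same kind. So $j(d)$ is local for $R\to R'$, and hence for $R'\to j(u)$. Thus $j(d)$ is a sheaf. This and \ref{T6} prove the first assertion.

Next, the map $\coprod y(u_i)\to y(\coprod u_i)$ is an effective epimorphism. It is monic because the coproduct is disjoint and $y(0)$, when $0\in\ka$, is covered by the empty family. So $y$ preserves $\ka$-small coproducts. A groupoid that is an $\ell$-congruence is the \v Cech nerve of an effective epimorphism. Since $y$ preserves both of these, it preserves the colimit of the groupoid.

If $\ell=n$, then $y(d)$ is truncated and hence hypercomplete. Suppose $\ell=\hyp$. Let $\mathcal H$ be the class of sheaves local for $\colim y(U)\to y(u)$, for every hypercover $U$ of an object $u$ of $\bD$. It is closed under limits. It contains each $y(d)$ by hypothesis, and each hypercomplete sheaf by \ref{T5}. To see that $y(d)$ is hypercomplete, it suffices to prove that any $\infty$-connective map $\alpha\colon G\to G'$ between members of $\mathcal H$ is invertible.

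Given $s\colon y(u)\to G'$, put $V=G\times_{G'}y(u)$. We construct a hypercover $U$ of $u$ together with a lift of the augmentation of $y(U)$ to $V$. Suppose this is done in degrees below $k$. The map
\[y(U)(\partial\Delta^k/V)\longrightarrow y\big(U(\partial\Delta^k/u)\big)\]
is inverted by hypercompletion, because $V\to y(u)$ is. So it is an effective epimorphism. By \ref{T6}, it has lifts over the members of some $\ka$-small covering family of $U(\partial\Delta^k/u)$. Let $U_k$ be the coproduct of this family. As $y$ preserves the coproduct, this completes degree $k$.

We obtain a lift of $s$ through $\alpha$ over $\colim y(U)$. Since $G$ and $G'$ lie in $\mathcal H$, it follows that $s$ itself lifts. So $G(u)\to G'(u)$ is surjective on components. The same argument applies to every iterated diagonal of $\alpha$, so $G(u)\to G'(u)$ is an equivalence by Whitehead's theorem.

Finally, for $\ell=\hyp$, a Kan object of $\bD$ is a hypercover of its colimit. The functor $y$ preserves this hypercover, which is a colimit in $\HSh(\bD)$ by \ref{T5}. For every basic $\ell$, the functor $y$ is fully faithful and reflects $\ell$-congruences, so its image is $\ell$-closed.
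\end{proof}

\begin{cor}\label{cor:intoexact}
Let $\bD$ be $\ell$-exact and let $f\colon\bC\to\bD$ be a functor from a site.
\begin{enumerate}
\item The functor $f$ is a $\ka$-morphism if and only if $\bar f\colon\Lex(\bC)\to\bD$ sends $\ka$-small formal covers to covering families and inverts local equivalences.
\item If $\bC$ is exact, then $f$ is a $\ka$-morphism if and only if it is regular, if and only if it is geometric.
\item If $\ell\ne\infty$, then $\bD$ is a separated site. In particular, $\hyp$-exact categories are $\sep$-exact.
\end{enumerate}
\end{cor}
\begin{proof}
Let $\lambda\colon\Lex(\bD)\to\bD$ be the lex extension of the identity. Then $\bar y\simeq y\lambda$ and $\bar f\simeq\lambda\circ\Lex(f)$. So (i) follows from Lemma \ref{lem:embed}.

For (ii), regular functors are geometric by \ref{T1}, and geometric functors are $\ka$-morphisms. Let $f$ be a $\ka$-morphism and $g$ a finite diagram in $\bC$. The comparison from the limit of $g$ in $\bC$ to its limit in $\Lex(\bC)$ is a local equivalence. By (i), $f$ is therefore lex. It preserves $\ka$-small covering families because these are formal covers.

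For (iii), $y$ preserves and reflects $\infty$-connectivity. This settles $\ell=\sep$. For $\ell=n$ and $\ell=\hyp$, the values of $y$ are hypercomplete, so $\infty$-connective maps between them are invertible.
\end{proof}

\section{The exact completion}\label{sec:completion}

Corollary \ref{cor:intoexact}(i) describes $\ka$-morphisms by generators and relations. We show that any such description is realized by an exact category.

\begin{defn}
A \textbf{presentation} $\PP=(\bL,\mathcal C,\mathcal W)$ consists of a finitely complete moderate category $\bL$, a set $\mathcal C$ of $\ka$-small families of maps in $\bL$, each with a common target, and a set $\mathcal W$ of maps in $\bL$. A \textbf{model} in an exact category or topos $\bD$ is a lex functor $\bL\to\bD$ that makes the families in $\mathcal C$ covering and inverts $\mathcal W$. The models form a full subcategory $\Mod(\PP,\bD)$ of $\Fun(\bL,\bD)$.
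\end{defn}

\begin{prop}\label{prop:present}
For every presentation $\PP$ and basic level $\ell$, there is a model $h\colon\bL\to\bE$ in an $\ell$-exact category such that
\[(-\circ h)\colon\Reg(\bE,\bD)\longrightarrow\Mod(\PP,\bD)\]
is an equivalence for every $\ell$-exact $\bD$.
\end{prop}
\begin{proof}
If $\ell=n$, first add to $\mathcal W$ the maps $x\to x^{S^n}$ for all $x\in\bL$. This forces models to take $(n-1)$-truncated values, and does not change the models in an $n$-category.

Let $\Sigma$ consist of the maps in $j(\mathcal W)$, together with the inclusion of the sieve generated by each family in $\mathcal C$. Let $\cX$ be $\cP(\bL)[\Sigma^{-1}]$ if $\ell=\infty$, and its hypercompletion otherwise. By \ref{T1}--\ref{T3}, the canonical functor $h\colon\bL\to\cX$ induces an equivalence
\begin{equation}\label{eq:class}
\Fun^*(\cX,\cY)\simeq\Mod(\PP,\cY)
\end{equation}
for every $\ell$-topos $\cY$. Let $i\colon\bE\hookrightarrow\cX$ be the $\ell$-closure of $h(\bL)$. By Lemma \ref{lem:closure}, $\bE$ is $\ell$-exact, $i$ is regular, and $h$ is a model in $\bE$. By \ref{T1} and \ref{T3}, we also have
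\begin{equation}\label{eq:class2}
\Fun^*(\Sh_\ell(\bE),\cY)\simeq\Reg(\bE,\cY).
\end{equation}

We claim that $\cX\simeq\Sh_\ell(\bE)$ under $\bE$. From \eqref{eq:class} we obtain $a\colon\cX\to\Sh_\ell(\bE)$ with $ah\simeq yh$. From \eqref{eq:class2} we obtain $b\colon\Sh_\ell(\bE)\to\cX$ with $by\simeq i$. Then $bah\simeq h$, so $ba\simeq1$ by \eqref{eq:class}.

By Lemma \ref{lem:embed}, the preimage of $y(\bE)$ under $a$ is $\ell$-closed. It contains $h(\bL)$, and therefore $\bE$. So $ai\simeq ya'$ for some functor $a'\colon\bE\to\bE$. Now
\[ia'\simeq bya'\simeq bai\simeq i,\]
and $i$ is fully faithful, so $a'\simeq1$. Thus $aby\simeq ai\simeq y$, and $ab\simeq1$ by \eqref{eq:class2}. This proves the claim.

Consequently $(-\circ h)\colon\Reg(\bE,\cY)\to\Mod(\PP,\cY)$ is an equivalence, and every regular functor $G\colon\bE\to\cY$ has the form $Fi$ with $F\in\Fun^*(\cX,\cY)$. Take $\cY=\Sh_\ell(\bD)$, and regard $\bD$ as an $\ell$-closed subcategory of it. Then $\Reg(\bE,\bD)$ and $\Mod(\PP,\bD)$ are the full subcategories of $\bD$-valued functors on the two sides. If $Gh$ takes values in $\bD$, then so does $G$, because $F^{-1}(\bD)$ is $\ell$-closed. So the equivalence restricts as required.
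\end{proof}

The remaining level needs an iteration, since inverting the $\infty$-connective maps may create new ones.

\begin{prop}\label{prop:sep}
For every $\infty$-exact $\bE$, there is a regular functor $\bE\to\bE'$ to a $\sep$-exact category such that $\Reg(\bE',\bD)\to\Reg(\bE,\bD)$ is an equivalence for every $\sep$-exact $\bD$.
\end{prop}
\begin{proof}
We define a chain of $\infty$-exact categories $\bE_\mu$ and regular functors, for $\mu<\KA$, with $\bE_0=\bE$. For $\mu>0$, let $\bL_\mu=\colim_{\alpha<\mu}\bE_\alpha$. This is finitely complete, and a functor out of it is lex exactly when its restrictions are; compare \cite[5.5.7.11]{Lur09}. Let $\mathcal C_\mu$ and $\mathcal W_\mu$ consist of the images of the $\ka$-small covering families and the $\infty$-connective maps of all earlier $\bE_\alpha$. Let $\bE_\mu$ be given by Proposition \ref{prop:present} for $(\bL_\mu,\mathcal C_\mu,\mathcal W_\mu)$ at level $\infty$.

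A regular functor into a $\sep$-exact $\bD$ inverts $\infty$-connective maps. So by induction
\[\Reg(\bE_\mu,\bD)\simeq\lim\nolimits_{\alpha<\mu}\Reg(\bE_\alpha,\bD)\simeq\Reg(\bE,\bD).\]

Put $\bE'=\colim_{\mu<\KA}\bE_\mu$, which is moderate. Since $\KA$ is regular and uncountable, each small diagram in $\bE'$ comes from some stage. Likewise, a small set of maps that become invertible in $\bE'$ do so at some stage. The mapping spaces of $\bE'$ are $\KA$-filtered colimits, and these commute with small limits of spaces.

The transition functors are geometric. By Lemma \ref{lem:embed}, they therefore preserve finite limits, $\ka$-small coproducts and colimits of groupoids. By the preceding paragraph, so do the functors $\bE_\mu\to\bE'$. Each instance of an axiom of $\infty$-exactness in $\bE'$ involves only a small diagram, and so is the image of an instance at some stage. Hence $\bE'$ is $\infty$-exact.

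A $\ka$-small covering family of $\bE'$ is covering at some stage, namely one at which the inclusion of its image becomes invertible. Thus $\Reg(\bE',\bD)\simeq\lim_\mu\Reg(\bE_\mu,\bD)\simeq\Reg(\bE,\bD)$. Finally, $\infty$-connectivity is a conjunction of countably many covering conditions. So an $\infty$-connective map of $\bE'$ comes from one in some $\bE_\mu$, and is inverted in $\bE_{\mu+1}$.
\end{proof}

We can now prove Theorem \ref{thm:A}.

\begin{thm}\label{thm:main}
For every site $\bC$ and level $\ell$, there is a $\ka$-morphism $\eta\colon\bC\to\Ex^\ell_\ka(\bC)$ to an $\ell$-exact category with the following property. For each $\ell$-exact $\bD$, composition with $\eta$ is an equivalence from $\Reg(\Ex^\ell_\ka(\bC),\bD)$ to the category of $\ka$-morphisms $\bC\to\bD$.
\end{thm}
\begin{proof}
Let $\PP_\bC$ consist of $\Lex(\bC)$, its $\ka$-small formal covers and its local equivalences. By Corollary \ref{cor:intoexact}(i), the models of $\PP_\bC$ in an exact category are the $\ka$-morphisms out of $\bC$. For basic $\ell$, apply Proposition \ref{prop:present}. For $\ell=\sep$, apply Proposition \ref{prop:sep} to $\Ex^\infty_\ka(\bC)$.
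\end{proof}

The inclusion of exact categories into sites is full by Corollary \ref{cor:intoexact}(ii), so Theorem \ref{thm:A} follows. We also obtain the first part of Theorem \ref{thm:B}.

\begin{cor}\label{cor:kary}
For $\ell\ne\infty$, the $\ell$-exact categories are a reflective full sub-$(\infty,2)$-category of $\ka$-ary sites and morphisms of sites, with reflector $\Ex_\ka^\ell$.
\end{cor}
\begin{proof}
An $\ell$-exact category is a $\ka$-ary and separated site. By Proposition \ref{prop:compare}, the morphisms of sites into it from any $\ka$-ary site are the $\ka$-morphisms.
\end{proof}

\section{Exact completion and sheaves}\label{sec:sheaves}

Throughout this section, $\bC$ is a $\ka$-ary site. We first replace the auxiliary topos of Proposition \ref{prop:present} by sheaves on $\bC$ itself.

\begin{prop}\label{prop:insheaves}
Suppose that $\ell=\hyp$; or that $\ell=n$ and $\bC$ is an $n$-category; or that $\ell=\infty$ and $\bC$ is finitely complete. Then $\Ex^\ell_\ka(\bC)$ is the $\ell$-closure of the image of $\bC$ in $\Sh_\ell(\bC)$, and $\eta$ is the canonical functor.
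\end{prop}
\begin{proof}
Let $\cX$ be the topos constructed from $\PP_\bC$, and let $\cY$ be an $\ell$-topos. Both $\Fun^*(\cX,\cY)$ and $\Fun^*(\Sh_\ell(\bC),\cY)$ are full subcategories of $\Fun(\bC,\cY)$. We show that they coincide.

If $f\colon\bC\to\cY$ extends to $F\in\Fun^*(\Sh(\bC),\cY)$, then $\bar f\simeq F\bar y$ is a model of $\PP_\bC$. For $\ell=n$, it also takes $(n-1)$-truncated values, since $\bar y$ does.

Conversely, suppose that $\bar f$ is a model. Then $f$ preserves covering families. For $\ell\ne\infty$, the condition of \ref{T4} holds because local $\ka$-prelimits are formal covers. For $\ell=\infty$, the functor $f$ is lex by the argument of Corollary \ref{cor:intoexact}(ii). In either case $f$ extends, by \ref{T1} and \ref{T3}.

Hence $\cX\simeq\Sh_\ell(\bC)$ under $\bC$. Since $\bC$ generates $\Lex(\bC)$ under finite limits, their images have the same $\ell$-closure.
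\end{proof}

For regular $\bC$ and $\ka=\{1\}$, we recover the completions of \cite{Ste23}. We now identify the closure in $\HSh(\bC)$, calling the objects $\hy(c)$ \emph{representable}. The next definition is modeled on the notion of coherence in \cite[\S A.2]{Lur18}.

\begin{defn}
An object of $\HSh(\bC)$ is \textbf{$\ka$-covered} if it is covered by a $\ka$-small family of maps from representables. A map $x\to z$ is \textbf{$\ka$-covered} if $x\times_z\hy(c)$ is a $\ka$-covered object for every $\hy(c)\to z$. A map is \textbf{$\ka$-coherent} if it and all its iterated diagonals are $\ka$-covered. An object $x$ is \textbf{$\ka$-coherent} if $x\to1$ is.
\end{defn}

\begin{lem}\label{lem:covered}\leavevmode
\begin{enumerate}
\item If $x\to z$ and $z$ are $\ka$-covered, so is $x$. The $\ka$-covered maps contain the equivalences and are stable under pullback and composition.
\item If $x_i\to x$ is a $\ka$-small covering family and each composite $x_i\to z$ is $\ka$-covered, then so is $x\to z$.
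\item Suppose that for each $\hy(c)\to z$, the object $x\times_z\hy(c')$ is $\ka$-covered for all $c'\to c$ in some covering sieve. Then $x\to z$ is $\ka$-covered. In particular, being $\ka$-covered or $\ka$-coherent can be checked after pullback to any covering family of $z$.
\end{enumerate}
\end{lem}
\begin{proof}
An object covered by a $\ka$-small family of $\ka$-covered objects is $\ka$-covered. As covering families are stable under pullback, this gives (i) and (ii). It also gives the first part of (iii), once we choose a $\ka$-small covering family in the sieve. The second part follows from \ref{T6} and the compatibility of diagonals with pullback.
\end{proof}

\begin{lem}\label{lem:coherent}
The $\ka$-coherent objects are $\ka$-covered, include the representables, and form a $\hyp$-closed subcategory. Any object with a hypercover by $\ka$-coherent objects is $\ka$-coherent.
\end{lem}
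\begin{proof}
The empty diagram has a local $\ka$-prelimit, so $1$ is $\ka$-covered. Hence so is every $\ka$-coherent object.

The diagonal of a composite $gf$ is the diagonal of $f$ followed by a pullback of the diagonal of $g$. By induction, $\ka$-coherent maps are therefore stable under composition, as well as under pullback and diagonals. A map $x\to z$ of $\ka$-coherent objects factors as $x\to x\times z\to z$, a pullback of the diagonal of $z$ followed by a pullback of $x\to1$. So it is $\ka$-coherent. It follows that $\ka$-coherent objects are closed under finite limits.

Consider $\hy(c)\to\hy(c)^A$ with $A=\partial\Delta^k$. By \ref{T6}, a map $\hy(c')\to\hy(c)^A$ comes locally from a cone in $\bC$ over the constant diagram at $c$. For such a cone, the pullback is the limit of $\hy$ applied to a finite diagram $A^\triangleleft\amalg_AA^\triangleleft\to\bC$. This limit is $\ka$-covered, since $\bC$ has local $\ka$-prelimits. By Lemma \ref{lem:covered}(iii), $\hy(c)$ is $\ka$-coherent.

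Let $x=\coprod x_i$ be a $\ka$-small coproduct of $\ka$-coherent objects. Then $x\to1$ is $\ka$-covered by Lemma \ref{lem:covered}(ii). Its diagonal pulls back over $x_i\times x_{i'}$ either to the diagonal of $x_i$ or to a map out of the initial object. The second case occurs only when $0\in\ka$, and then such a map is $\ka$-coherent. So $x$ is $\ka$-coherent.

Finally, let $U$ be a hypercover of $x$ by $\ka$-coherent objects. The map $U(A)\to x^A$ is an effective epimorphism for every finite semisimplicial set $A$. This follows by induction on cells: if $A'$ is obtained from $A$ by attaching a $k$-simplex, then $U(A')\to U(A)\times_{x^A}x^{A'}$ is a pullback of $U_k\to U(\partial\Delta^k/x)$.

Now take $A=\partial\Delta^k$. The pullback of $x\to x^A$ along the effective epimorphism $U(A)\to x^A$ is $U(A/x)\to U(A)$. Composing it with the effective epimorphism $U_k\to U(A/x)$ gives a map of $\ka$-coherent objects. By parts (ii) and (iii) of Lemma \ref{lem:covered}, $x\to x^A$ is $\ka$-covered. So $x$ is $\ka$-coherent. Every $\hyp$-congruence is a hypercover of its colimit, so this completes the proof.
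\end{proof}

\begin{thm}\label{thm:sheaves}
The following are equivalent for $x\in\HSh(\bC)$.
\begin{enumerate}
\item $x$ lies in $\Ex^\hyp_\ka(\bC)$.
\item $x$ is $\ka$-coherent.
\item $x$ has a hypercover by $\ka$-small coproducts of representables.
\end{enumerate}
If $\bC$ is an $n$-category, then $\Ex^n_\ka(\bC)$ consists of the $(n-1)$-truncated $\ka$-coherent objects.
\end{thm}
\begin{proof}
Lemma \ref{lem:coherent} gives (i)$\Rightarrow$(ii). Given (ii), we build a hypercover by degrees. The object $U(\partial\Delta^k/x)$ is a finite limit of $\ka$-coherent objects, so it is $\ka$-covered, and this provides $U_k$. Thus (ii)$\Rightarrow$(iii), while (iii)$\Rightarrow$(i) follows from \ref{T5}.

Now let $\bC$ be an $n$-category and $\bE=\Ex_\ka^n(\bC)$. The objects of $\bE$ are $(n-1)$-truncated and $\ka$-coherent, by Lemmas \ref{lem:closure} and \ref{lem:coherent}. Conversely, we show by induction on $m\ge-2$ that such an object $x$ lies in $\bE$ whenever it has an $m$-truncated map to some $z\in\bE$. The theorem is the case $z=1$, $m=n-1$.

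The case $m=-2$ is trivial. Otherwise, choose an effective epimorphism $U_0\to x$ from a $\ka$-small coproduct of representables, and let $U$ be its \v Cech nerve. Each $U_k$ is $(n-1)$-truncated and $\ka$-coherent. The map $U_k\to U_0\times_z\dots\times_zU_0$ is a composite of pullbacks of $x\to x\times_zx$, so it is $(m-1)$-truncated, and its target lies in $\bE$. By induction $U_k\in\bE$. Thus $x$ is the colimit of an $n$-congruence in $\bE$.
\end{proof}

This completes the proof of Theorem \ref{thm:B}.

\begin{example}
If $\bC$ has weak finite limits and the trivial topology, then $\Ex^\hyp_{\{1\}}(\bC)$ consists of the presheaves with a hypercover by representables. This is a higher form of the completion of Carboni and Vitale \cite{CV98}, with the same universal property in terms of left covering functors.
\end{example}

\subsection*{Small sheaves on large sites}
For uncountable $\ka$ there is a simpler description.

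\begin{thm}\label{thm:small}
If $\omega\in\ka$, then $\Ex^\hyp_\ka(\bC)$ is the closure of the representables under $\ka$-small colimits in $\HSh(\bC)$.
\end{thm}
\begin{proof}
Write $\bE=\Ex^\hyp_\ka(\bC)$. By Theorem \ref{thm:sheaves}(iii), $\bE$ is contained in that closure. So it suffices to show that $\colim g\in\bE$ for any $g\colon I\to\bE$ with $I$ a $\ka$-small simplicial set.

Regard $\bE$ as a quasicategory. Starting from the image of $g$, adjoin a filler for each inner horn and a limit cone for each finite diagram, and repeat countably many times. Since $\ka$ is regular and uncountable, the result is a $\ka$-small sub-quasicategory $\bE_0$. Every finite diagram in $\bE_0$ has a cone in $\bE_0$ that is a limit in $\bE$. By \ref{T4}, the cocontinuous extension $F\colon\cP(\bE_0)\to\HSh(\bC)$ is lex.

Presheaves on $\bE_0$ with essentially $\ka$-small values include the representables, and are closed under finite limits and $\ka$-small colimits \cite[\S5.4.1]{Lur09}. Each of them is covered by a $\ka$-small family of representables. Hence $\colim jg$ has a hypercover by $\ka$-small coproducts of representables. Its image under $F$ is a hypercover of $\colim g$ by objects of $\bE$, so Lemma \ref{lem:coherent} applies.
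\end{proof}

Taking $\ka=\KA$, we see that on any $\KA$-ary site the \emph{small hypersheaves}, meaning those generated by representables under small colimits, are closed under finite limits. They form the universal $\hyp$-exact category receiving a morphism of sites from $\bC$. Examples of such sites are affine schemes with the fpqc topology and topological spaces with open covers. In contrast to the accessible sheaves of \cite{BH19}, no accessibility is required of the site.

\section{The choice of morphisms}\label{sec:sharp}

We now prove the three parts of Theorem \ref{thm:C}.

\subsection{Morphisms of sites without the solution-set condition}

\begin{lem}\label{lem:induced}
Let $f\colon(\bC,J)\to\bD$ be a morphism of sites with $\bD$ exact. Let $T_f$ consist of the sieves whose image under $f$ is a covering family. Then $T_f$ is a $\ka$-ary topology containing $J$, and $f$ is a morphism of sites out of $(\bC,T_f)$.
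\end{lem}
\begin{proof}
Let $F\colon\cP(\bC)\to\HSh(\bD)$ be the lex cocontinuous extension of $\hy f$. Since $F$ preserves images, a sieve $R\subseteq j(c)$ lies in $T_f$ exactly when $F$ inverts its inclusion. So $T_f$ contains $J$ and is stable under pullback.

Suppose that $R\in T_f$, and that a sieve $R'$ pulls back into $T_f$ along each member of $R$. Then $R\cap R'\to R$ is a colimit of maps inverted by $F$. So the monomorphism $F(R')\to F(j(c))$ has a section, and $R'\in T_f$. Thus $T_f$ is a topology.

Every covering family in $\bD$ is refined by a $\ka$-small one. So we can select from it a $\ka$-small family of members that is still covering. Applied to $f(R)$, this shows that each $R\in T_f$ contains a $\ka$-small $T_f$-covering family.

Applied to the maps $f(c)\to\lim fg$, it gives a $\ka$-small family of cones over a finite diagram $g$ whose images cover $\lim fg$. Then $F$ inverts the inclusion of the subobject of $\lim jg$ generated by these cones, and hence all its pullbacks to representables. By \ref{T6}, the cones form a local $\ka$-prelimit for $T_f$. The last assertion holds because covering-flatness does not involve the topology of the domain.
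\end{proof}

\begin{thm}\label{thm:least}
Let $\ell\ne\infty$, and let $(\bC,J)$ be a site, with $\bC$ an $n$-category if $\ell=n$. There is a universal morphism of sites from $(\bC,J)$ to an $\ell$-exact category if and only if there is a least $\ka$-ary topology $T_0\supseteq J$. In that case its target is $\Ex^\ell_\ka(\bC,T_0)$.
\end{thm}
\begin{proof}
Suppose that $T_0$ exists. By Lemma \ref{lem:induced}, the sites $(\bC,J)$ and $(\bC,T_0)$ have the same morphisms of sites into exact categories. So Corollary \ref{cor:kary} applies.

Conversely, let $\eta$ be universal, and let $T\supseteq J$ be $\ka$-ary. Put $\ell'=\hyp$ if $\ell=\sep$, and $\ell'=\ell$ otherwise. The unit $f\colon\bC\to\Ex^{\ell'}_\ka(\bC,T)$ is a morphism of sites from $(\bC,J)$ to an $\ell$-exact category. By Proposition \ref{prop:insheaves} and \ref{T6}, we have $T_f=T$. Since $f$ factors through $\eta$ by a regular functor, $T_\eta\subseteq T_f=T$. By Lemma \ref{lem:induced}, $T_\eta$ is the required least topology.
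\end{proof}

\begin{example}
Let $\bC$ be the poset of Example \ref{eg:ord}. For $\alpha\in\bC$, let $T_\alpha$ be the topology in which a sieve on $\beta$ covers when it contains $\min(\alpha,\beta)$. This is $\ka$-ary for every $\ka$: nonempty finite limits exist, and $\alpha$ is a local prelimit of the empty diagram. The intersection of the $T_\alpha$ is the trivial topology, which is not $\ka$-ary. So there is no least $\ka$-ary topology, and the criterion fails for every $\ka$ and every $\ell\neq\infty$.
\end{example}

\subsection{Morphisms of sites without separatedness}

\begin{thm}\label{thm:sepsharp}
An $\infty$-exact category $\bD$ is $\sep$-exact if and only if every morphism of sites from an $\infty$-exact category to $\bD$ is regular.
\end{thm}
\begin{proof}
``Only if'' follows from Proposition \ref{prop:compare} and Corollary \ref{cor:intoexact}.

For the converse, let $\bA\subseteq\Fun([1],\bD)$ be the full subcategory of $\infty$-connective maps. It is $\infty$-closed in the topos $\Fun([1],\Sh(\bD))$, by Lemma \ref{lem:embed} and \ref{T3}. So it is $\infty$-exact. The category $\bB$ of small spaces is also $\infty$-exact, and hence so is $\bA\times\bB$.

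Let $\chi\colon\bB\to[1]$ send the empty space to $0$ and all others to $1$. Define $f,t\colon\bA\times\bB\to\bD$ by
\[f(\alpha,\beta)=\alpha(\chi(\beta)),\qquad t(\alpha,\beta)=\alpha(1).\]
Then $t$ is regular. The natural map $f\to t$ is pointwise $\infty$-connective, so $\hy f\simeq\hy t$. By Lemma \ref{lem:morsite}, $f$ is a morphism of sites, and hence by assumption it is lex. But $(\alpha,\emptyset)=(\alpha,1)\times(1,\emptyset)$, and the comparison map $f(\alpha,\emptyset)\to f(\alpha,1)\times f(1,\emptyset)$ is $\alpha$ itself. So every $\alpha\in\bA$ is invertible.
\end{proof}

\begin{remark}
Non-hypercomplete $\infty$-toposes exist in $\mathbb U_1$ \cite[\S6.5.4]{Lur09}, so Corollary \ref{cor:kary} is false for $\ell=\infty$. Only fullness fails, however. For $\ka$-ary $\bC$, Proposition \ref{prop:compare} shows that morphisms of sites from $\bC$ to an exact category are the models of $\PP_\bC$ with $\mathcal W$ replaced by $\emptyset$. By Proposition \ref{prop:present}, the forgetful functor from $\infty$-exact categories to $\ka$-ary sites and morphisms of sites still has a left adjoint.
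\end{remark}

\subsection{Geometric functors}
By Corollary \ref{cor:intoexact}(ii), fullness is restored if we use geometric functors. But then the reflection can fail to exist, because geometric functors are not closed under products.

In this subsection $\ka=\omega$. Let $\bC$ be the poset with elements $a_k,b_k$ for $k\geq0$, in which each of $a_k,b_k$ lies below each of $a_{k'},b_{k'}$ when $k>k'$, with no other relations. Its down-sets are $\emptyset$, the principal ones $\dn c$, and the sets $W_k=\dn a_k\cup\dn b_k$. We have $W_0=\bC$ and $\dn a_k\cap\dn b_k=W_{k+1}$. Every down-set is finitely generated, so the trivial topology on $\bC$ is $\omega$-ary.

\begin{thm}\label{thm:geom}
There is no geometric functor $\eta\colon\bC\to\bE$ to an $\omega$-ary exact category such that every geometric functor from $\bC$ to an $\omega$-ary $\hyp$-exact category factors through $\eta$ by a geometric functor.
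\end{thm}
\begin{proof}
Let $\bC_m=\{a_k,b_k\mid k\le m\}$, and let $\bD_m$ be the category of presheaves of small spaces on $\bC_m$. Both $\bD_m$ and $\bD=\prod_m\bD_m$ are $\hyp$-exact, being presheaf toposes in $\mathbb U_1$. For a down-set $V\subseteq\bC$, let $V^{(m)}\in\bD_m$ be the subterminal presheaf with support $V\cap\bC_m$. Define $f_m\colon\bC\to\bD_m$ by $f_m(c)=(\dn c)^{(m)}$, and let $f=(f_m)\colon\bC\to\bD$.

We will show that each $f_m$ is geometric and that $f$ is not. This proves the theorem. Indeed, if $f_m\simeq G_m\eta$ with $G_m$ geometric, then each $G_m$ is regular. So $G=(G_m)$ is regular, hence geometric, and $f\simeq G\eta$ is geometric.

Let $F_m\colon\cP(\bC)\to\Sh(\bD_m)$ be the cocontinuous extension of $yf_m$, and regard down-sets as subterminal presheaves on $\bC$. We claim that $F_m(V)\simeq y(V^{(m)})$. This is clear for $V=\emptyset$ and $V=\dn c$. For $V=W_k$ with $k>m$, both sides are initial. For $k\le m$ it follows by descending induction, since in any topos the union of two subobjects is their pushout over their intersection, and $y$ preserves finite unions and intersections. The claim shows that $F_m$ preserves the terminal object and pullbacks of representables. By \ref{T4}, $f_m$ is geometric.

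Now let $\Lambda$ be the poset of down-sets of $\bC$, with unions as covers. Its only non-maximal covering sieves are the empty sieve on $\emptyset$ and the sieve on $W_k$ generated by $\dn a_k$ and $\dn b_k$. So a presheaf $H$ on $\Lambda$ is a sheaf exactly when
\[H(\emptyset)\simeq1\quad\text{and}\quad H(W_k)\simeq H(\dn a_k)\times_{H(W_{k+1})}H(\dn b_k)\ \text{ for all }k.\]
Fix a nonprincipal ultrafilter $\cU$ on $\mathbb N$. For spaces $X_m$, write $\prod_\cU X_m=\colim_{S\in\cU}\prod_{m\in S}X_m$. This operation commutes with finite limits, with $\pi_0$, and with homotopy groups. For $u=(u_m)\in\bD$, define
\[\Phi(u)(V)=\textstyle\prod_\cU\Map(V^{(m)},u_m).\]
The sheaf condition involves only finite limits, so this is a sheaf, and $\Phi\colon\bD\to\Sh(\Lambda)$ is lex.

We have $\Phi(u)(\dn c)\simeq\prod_\cU u_m(c)$. As $\cU$ is an ultrafilter, the functor $u\mapsto\Phi(u)(\dn c)$ sends finite covering families to families that are jointly surjective on components. Every down-set is covered by principal ones, so $\Phi$ is regular by \ref{T6}. By \ref{T1}, it extends to a lex cocontinuous functor $\Sh(\bD)\to\Sh(\Lambda)$. Moreover $\Phi f(c)$ is the sheaf represented by $\dn c$, because $V\subseteq\dn c$ if and only if $V\cap\bC_m\subseteq\dn c$ for $\cU$-almost all $m$.

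Suppose that $f$ is geometric. The colimit of $j$ is the terminal presheaf, so the colimit of $yf$ is terminal in $\Sh(\bD)$. Applying the extension of $\Phi$, we find that $\colim_cy(\dn c)$ is terminal in $\Sh(\Lambda)$. Hence every sheaf $H$ on $\Lambda$ satisfies
\begin{equation}\label{eq:false}
H(W_0)\simeq\lim\nolimits_{c}H(\dn c).
\end{equation}
Take $H=\Phi(u)$, where $u_m$ is the constant presheaf $K(\ZZ,m)$. Each $H(\dn c)\simeq\prod_\cU K(\ZZ,m)$ is contractible, since $\cU$ is nonprincipal. On the other hand, the nerve of $\bC_m$ is the join of $m+1$ copies of $S^0$, which is $S^m$. So
\[\pi_0H(W_0)\cong\textstyle\prod_\cU H^m(S^m;\ZZ)\ne0.\]
This contradicts \eqref{eq:false}.
\end{proof}

On $\ka$-ary sites, every geometric functor is a $\ka$-morphism, and every $\ka$-morphism is a morphism of sites. At level $\infty$, Theorems \ref{thm:sepsharp} and \ref{thm:geom} show that neither outer class gives a reflection theorem for all $\ka$, while Theorem \ref{thm:main} shows that the middle class does.

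\end{document}
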